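# Distances in random networks are self-averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance $D$ between two random vertices of a random network $\mathcal G$ fluctuates because the vertices are random and because the network is random. We show that the second effect never exceeds a constant multiple of the first:
$$\operatorname{Var} D\le C\,\mathbb E\operatorname{Var}(D\mid\mathcal G).$$
With an absolute constant $C$, this holds for every connected undirected network with independent edges and independent edge lengths, whatever their distributions. With a constant depending on one parameter, it holds for Barabási–Albert networks and for preferential attachment networks with any concave attachment rule. A version for giant components shows that concentration of distances within one sample is equivalent, on every scale, to concentration around a deterministic sequence. As an application, typical distances have bounded fluctuations whenever the giant component has no macroscopic bottleneck. The self-averaging results need no assumption on degrees, geometry or local structure.

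*MSc Classification:* Primary 05C82; Secondary 05C80, 60C05, 60K35.

## 1. Background and Motivation

A central aim in the theory of complex networks is to decide which features of their global topology are universal and which depend on the model. For the distance between two typical vertices, the size of the distance is known to depend on the model. When the power law exponent satisfies $2<\tau<3$, distances in **preferential attachment models** are twice as long as in **rank-one models** with the same degree tail [9]. At $\tau=3$, Bollobás and Riordan [6] found distances of order $\log N/\log\log N$ in the Barabási–Albert model. Dereich, Mönch and Mörters [10] showed that the ratio between the two classes moves continuously from one to two across a critical window. For affine preferential attachment with $\tau>3$, the leading constant was obtained by van der Hofstad and Zhu [18].

All these results share one conclusion: the distance is close to a *deterministic* number. In some models it is even known to be within a bounded random error of such a number. This is proved for configuration models [16, 17], for rank-one models with finite variance [14], and for preferential attachment with $2<\tau<3$ [20]. A distance distribution of finite width was also predicted in the physics literature [13]. In each case concentration is a by-product of computing the distance, by path counting or branching process approximation, and the work has to be repeated for every model and every regime.

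There are also methods that do not compute the distance. Benjamini and Zeitouni [3] proved tightness of passage times on graphs with a recursive structure. Aldous [1] characterised when passage times with exponential edge lengths are concentrated on the scale of their mean. Moreover, expansion forces most distances *within one realisation* of a network to be nearly equal [2]. Expansion does not, however, compare two realisations, and the common value might change considerably when the network is resampled.

This paper shows that it cannot. For all networks with independent edges, and for the two standard families of preferential attachment networks, the variation of distances between samples is controlled by their variation within a single sample.

The closest precursor is Hutchcroft's universal tightness theorem for the size of the largest percolation cluster [19]. From it we take the idea of splitting a tree into edge-disjoint parts and applying the van den Berg–Kesten inequality. That idea alone does not control distances, because the short paths of a network need not lie in any tree of small diameter. We combine it with a rerouting lemma for short paths and a martingale argument.

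## 2. Statement of the main results

A *network* is a finite multigraph whose edges have lengths in $[0,\infty]$. Edges are unoriented. The distance $d(u,v)$ is the minimal total length of a path from $u$ to $v$, and is infinite if there is no path. Unit lengths give the graph distance.

Fix $a>0$. We consider two classes of random graphs on $[N]=\{1,\dots,N\}$.

**Independent stars.** Start with a finite deterministic set of potential edges. Each is *owned* by one of its two endpoints, and the edges owned by a vertex are listed in a fixed order. Each potential edge $e$ carries a function $g_e\colon\mathbb N_0\to[0,1]$ such that
$$k\mapsto g_e(k)\ \text{ is nondecreasing},\qquad k\mapsto \frac{g_e(k)}{k+a}\ \text{ is nonincreasing}.\tag{2.1}$$
Independently for every vertex $v$, go through its list and insert $e$ with probability $g_e(k)$, where $k$ is the number of edges already inserted from this list. The inserted edges form the *star* $S_v$.

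Constant functions $g_e$ give *every* random graph with independent edges, and then we may take $a=1$.

The class also contains the preferential attachment model of Dereich and Mörters [11] studied in [10]. There, vertex $w+1$ connects independently to each $v\le w$ with probability $(f(k)/w)\wedge1$, where $k$ is the current indegree of $v$ and $f\colon\mathbb N_0\to(0,\infty)$ is concave. Condition (2.1) holds as soon as $a\,(f(1)-f(0))\le f(0)$.

**Fixed outdegree.** Start with a deterministic multigraph. Fix vertices $x_1,\dots,x_n$, nonempty sets $W_1\subset\dots\subset W_n\subset[N]$ and numbers $a_v\ge a$. For $i=1,\dots,n$, add an edge between $x_i$ and a *target* $Y_i$. Given the past, $Y_i$ equals $v\in W_i$ with probability proportional to
$$a_v+\#\{j<i: Y_j=v\}.$$

This class contains the affine preferential attachment model with outdegree $m$ and parameter $\delta>-m$, in both of its usual versions [15].

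- In the *sequential* version, vertices $1$ and $2$ are joined by $m$ edges. Every later vertex sends $m$ edges to older vertices, and $a_v=m+\delta$.
- In the *collapsed* version, take $mN$ vertices, $x_i=i$, $W_i=[i]$ and $a_v=1+\delta/m$, and identify blocks of $m$ consecutive vertices. The identification is achieved by initial edges of length zero. For $\delta=0$ this is the model of [6].

In both classes the edge lengths are independent of each other and of the graph. Each potential edge, initial edge or index $i$ may have its own length distribution on $[0,\infty]$. We call the resulting random networks *$a$-admissible*.

Let $\mu$ be any deterministic probability measure on the vertices. Sample $U,V,U',V'$ from $\mu$, independently of each other and of $\mathcal G$. Put
$$D=d(U,V),\qquad D'=d(U',V'),$$
both measured in the same realisation of $\mathcal G$. The following is our main result.

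**Theorem 1.** *For every $a>0$ there is $C=C(a)<\infty$ such that, for every $a$-admissible network, every $\mu$ and every $t\ge0$,*
$$\mathbb P(D\le t)\,\mathbb P(D>t)\le C\,\mathbb P(D\le t<D').\tag{2.2}$$
*If $D<\infty$ almost surely, then $\|D-\operatorname{med}D\|_r\le Cr\,\|D-D'\|_r$ for all $r\ge1$, and*
$$\operatorname{Var}D\le C\,\mathbb E\operatorname{Var}(D\mid\mathcal G).\tag{2.3}$$

The left side of (2.2) is the probability of $\{D\le t<D'\}$ when $D'$ is measured in an independent copy of the network. Thus resampling the entire network has, up to a constant, no more effect than resampling the two endpoints.

Inequality (2.3) bounds in particular the variance of the average distance $\mathbb E[D\mid\mathcal G]$. It applies to first passage percolation on every finite connected graph. The constant does not depend on the size of the network, on the edge probabilities or on the length distributions.

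Two examples show the role of the assumptions. In both, $\mu$ is uniform on $[N]$, the variance of $D$ tends to $1/4$, and the conditional variance tends to zero.

- *The theorem fails for oriented distances, even with independent edges.* Add vertices $x,y$, with arcs of length one from every $v\in[N]$ to $x$ and from $y$ to every $v\in[N]$. Give the arc from $x$ to $y$ length $1$ or $2$ with equal probability.
- *The dependence within a star must be restricted.* Take the complete graph on $[N]$ with lengths $3$. Add a vertex which, with probability $1/2$, is joined to all others by edges of length one, and is otherwise isolated. This star violates only the second condition in (2.1).

In models with random vertex weights or positions, Theorem 1 applies conditionally on these variables. The second example shows that this conditioning cannot be removed in general.

Sparse networks are usually disconnected, and then $D=\infty$ with substantial probability. The next theorem covers this case.

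**Theorem 2.** *Let $(\mathcal G_N)$ be $a$-admissible networks, with a common $a$ and arbitrary sampling measures. Suppose that, for some $\theta>0$, we have $\mathbb P(D<\infty\mid\mathcal G_N)\ge\theta$ with high probability. For any positive numbers $\sigma_N$ the following are equivalent.*

1. *Conditionally on $D,D'<\infty$, the variables $(D-D')/\sigma_N$ are tight.*
2. *There are deterministic $t_N$ such that, conditionally on $D<\infty$, the variables $(D-t_N)/\sigma_N$ are tight.*

*The equivalence also holds with "are tight" replaced by "converge to zero in probability".*

Statement 1 can often be checked by crude means. Say that $(\mathcal G_N)$ has a *giant without bottleneck* if the following two conditions hold.

- With high probability the largest component $\mathcal C_N$ contains a fixed positive fraction of the vertices, and the second largest has size $o(N)$ in probability.
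- For every $\varepsilon>0$ there is $\beta>0$ such that, for large $N$ and with probability at least $1-\varepsilon$, there is no partition $\mathcal C_N=A\cup B\cup\Sigma$ with
$$\#A,\#B\ge\varepsilon N,\qquad \#\Sigma\le\beta N,\qquad\text{no edge between $A$ and $B$}.\tag{2.4}$$

**Theorem 3.** *Let $(\mathcal G_N)$ be one of the following.*

- *(a) The Dereich–Mörters model with any concave $f$ such that $f(0)\le1$, $f(1)-f(0)<1$ and a giant component exists.*
- *(b) Either version of the affine preferential attachment model with $m\ge2$ and $\delta>-m$.*
- *(c) Any sequence of graphs with independent edges, $O(N)$ edges in expectation, and a giant without bottleneck.*

*Give the edges i.i.d. finite nonnegative lengths whose law does not depend on $N$. Choose $U,V$ independently and uniformly from $\mathcal C_N$. Then there are deterministic $t_N$ such that $d(U,V)-t_N$ is tight.*

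One argument thus covers the ultrasmall, critical and small world regimes. For example, take $f(k)=\frac k2+\frac\alpha2\frac k{\log k}+o\big(\frac k{\log k}\big)$ with $\alpha>0$ in case (a). Then [10] gives $t_N\sim\frac1{1+\alpha}\frac{\log N}{\log\log N}$, and Theorem 3 reduces the random error from $o(\log N/\log\log N)$ to $O(1)$.

Case (c) includes the inhomogeneous random graphs of Bollobás, Janson and Riordan with deterministic types and any irreducible, supercritical, graphical kernel. Indeed, by [5, Theorems 3.1, 3.6 and 3.9] these have a unique giant component. Moreover, for every $\varepsilon>0$ there is $\beta>0$ such that, with high probability, deleting any $\beta N$ vertices reduces the size of the largest component by less than $\varepsilon N$. This excludes (2.4).

Our method does not identify $t_N$. It also does not cover the configuration model, and we do not know whether Theorem 1 holds there.

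## 3. Proof of Theorem 1 – the general argument

Section 3.1 reduces the theorem to two estimates. Section 3.2 provides the deterministic tools for these estimates and proves them for independent edges.

**Remark on notation.** In Sections 3–5 we fix $t\in[0,\infty)$. A path is *short* if it is self-avoiding and has length at most $t$. Paths consisting of one vertex are allowed. We write
$$F=F(\mathcal G)=\mathbb P(D\le t\mid\mathcal G),\qquad p=\mathbb EF,\qquad B_{\mathcal G}(v)=\{u: d(u,v)\le t/2\}.$$
Constants $C$ depend only on $a$ and may change from line to line.

### 3.1. Reduction to two estimates

For $\lambda\in(0,1)$ define the *effective diameter*
$$R_\lambda=\inf\{s\ge0:\mathbb P(D\le s\mid\mathcal G)\ge\lambda\}\in[0,\infty].$$
Note that $\{R_\lambda>t\}=\{F<\lambda\}$. Theorems 1 and 2 both follow from the next correlation inequality.

**Proposition 3.1.** *There is $c=c(a,\lambda)\in(0,1]$ such that every $a$-admissible network satisfies*
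$$\mathbb P(D\le t<R_\lambda)=\mathbb E[F;F<\lambda]\ \ge\ c\,p\,\mathbb P(F<\lambda).$$

*Proof of Theorem 1, given Proposition 3.1.* Take $\lambda=1/2$. Then
$$
\begin{aligned}
\mathbb P(D\le t<D')=\mathbb E[F(1-F)]&\ge\tfrac12\mathbb E[F;F<\tfrac12]+\tfrac12\mathbb E[1-F;F\ge\tfrac12]\\
&\ge\tfrac c2\,p\,\big(\mathbb P(F<\tfrac12)+\mathbb E[1-F;F\ge\tfrac12]\big)\ge\tfrac c2\,p(1-p).
\end{aligned}
$$
This is (2.2).

Let $b=\operatorname{med}D$. By (2.2),
$$\mathbb P(D>t)\le2C\,\mathbb P(D'\le t<D)\ \text{ for }t\ge b,\qquad \mathbb P(D\le t)\le2C\,\mathbb P(D\le t<D')\ \text{ for }t<b.$$
Let $\phi(x)$ be either $(x-b)_+\wedge n$ or $(b-x)_+\wedge n$, and put $X=\phi(D)$ and $X'=\phi(D')$. In both cases $\mathbb P(X>u)\le2C\,\mathbb P(X'\le u<X)$ for almost every $u>0$. Multiplying by $ru^{r-1}$ and integrating gives
$$\mathbb EX^r\le2C\,\mathbb E(X^r-X'^r)_+\le2Cr\,\mathbb E\big[X^{r-1}|D-D'|\big]\le2Cr\,\|X\|_r^{r-1}\|D-D'\|_r.$$
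Hence $\|X\|_r\le2Cr\|D-D'\|_r$. Let $n\to\infty$ and add the two cases. Finally, (2.3) follows from the case $r=2$, since $\mathbb E(D-D')^2=2\,\mathbb E\operatorname{Var}(D\mid\mathcal G)$. ∎

In proving Proposition 3.1 we may assume that every length takes finitely many values. To see this, replace a length $\ell$ by $\lfloor n\ell\rfloor/n$ if $\ell\le t$, and by $\infty$ otherwise. Each realisation has finitely many self-avoiding paths, so its value of $F$ is unchanged once $n$ is large. The inequality then passes to the limit by dominated convergence. We make this assumption until the end of Section 5.

We reveal the network gradually. A *step* reveals one of the following:

- the length of one edge;
- for independent stars, the status of the first unrevealed edge $e$ in one list;
- for fixed outdegree, the target $Y_1$.

*Conditionally on the outcome of a step, the network is again $a$-admissible.* In the first case the length distribution becomes a point mass. In the second, $g_e$ becomes the constant $0$ or $1$. In the third, we move the revealed edge to the initial multigraph, increase $a_{Y_1}$ by one and renumber the remaining edges.

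The two estimates we need are the following. The constants $C_1,C_2\ge1$ depend only on $a$.

**Proposition 3.2 (One step).** *If $p'$ and $p''$ are the conditional probabilities of $\{D\le t\}$ given two possible outcomes of the same step, then $p'\le C_1\sqrt{p''}$.*

**Proposition 3.3 (Fourth moment).** *Every $a$-admissible network satisfies $\mathbb EF^4\le C_2\,p^{25/24}$.*

Any exponent larger than one would serve in Proposition 3.3.

*Proof of Proposition 3.1, given Propositions 3.2 and 3.3.* Reveal the entire network in finitely many steps. Let $(\mathcal F_j)$ be the resulting filtration. The martingale $p_j=\mathbb E[F\mid\mathcal F_j]$ starts at $p$ and ends at $F$.

Put $x=(\lambda^3/(2C_2))^{24}$. Let $\tau$ be the first $j$ with $p_j\le x$, and $\tau=\infty$ if there is none. On $\{\tau<\infty\}$, Proposition 3.3 applied to the conditioned network gives
$$\mathbb E[F;F\ge\lambda\mid\mathcal F_\tau]\le\lambda^{-3}C_2\,p_\tau^{25/24}\le p_\tau/2.$$
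Therefore $\mathbb E[F;F<\lambda\mid\mathcal F_\tau]\ge p_\tau/2$. If $p\le x$, then $\tau=0$ and we are done.

Suppose $p>x$. On $\{\tau<\infty\}$ we have $p_{\tau-1}>x$, so some possible outcome of step $\tau$ has value larger than $x$. Proposition 3.2 then gives $p_\tau\ge(x/C_1)^2$. On $\{\tau=\infty\}$ we have $F>x$. Thus
$$\mathbb E[F;F<\lambda]\ge\frac{x^2}{2C_1^2}\,\mathbb P(\tau<\infty)+x\,\mathbb P(\tau=\infty,F<\lambda)\ge\frac{x^2}{2C_1^2}\,\mathbb P(F<\lambda).\qquad∎$$

### 3.2. Geometry of short paths

The next two lemmas hold for every deterministic network.

**Lemma 3.4.** *For every vertex $v$ and every edge $e$,*
$$\mu(B_{\mathcal G}(v))\le\sqrt{F(\mathcal G)}\qquad\text{and}\qquad F(\mathcal G)\le5\sqrt{F(\mathcal G-e)}.$$

*Proof.* Any two points of $B_{\mathcal G}(v)$ are within distance $t$, which gives the first bound.

Suppose a short path uses the edge $e$, with endpoints $v,w$. One of the two pieces left after removing $e$ has length at most $t/2$. So an endpoint of the path lies in $B_{\mathcal G-e}(v)\cup B_{\mathcal G-e}(w)$. Hence $F(\mathcal G)\le F(\mathcal G-e)+4\sqrt{F(\mathcal G-e)}$. ∎

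This proves Proposition 3.2 for a step that reveals the length of an edge $e$. Indeed, $\mathcal G-e$ is a subnetwork independent of that length, so Jensen's inequality gives
$$p'\le5\sqrt{\mathbb EF(\mathcal G-e)}\le5\sqrt{p''}.$$

**Lemma 3.5 (Rerouting).** *Let $z_1,\dots,z_8$ be vertices, not necessarily distinct, with $d(z_{2i-1},z_{2i})\le t$ for $i=1,\dots,4$. Then there are distinct indices $i,j,k,l$ and short paths from $z_i$ to $z_j$ and from $z_k$ to $z_l$ that have at most one vertex in common.*

*Proof.* Choose short paths $\gamma_i$ from $z_{2i-1}$ to $z_{2i}$. If two of them are vertex-disjoint we are done, so suppose that any two meet. Let $2h_i\le t$ be the length of $\gamma_i$. Let $o_i$ be a midpoint of $\gamma_i$, possibly in the interior of an edge.

For $i\ne j$, take a common vertex $z$ of $\gamma_i$ and $\gamma_j$. Let $\alpha_i$ be the length along $\gamma_i$ from $z$ to its nearer endpoint, and define $\alpha_j$ likewise. The length along $\gamma_i$ from $z$ to $o_i$ is $h_i-\alpha_i$. If $\alpha_j\le\alpha_i$, then an endpoint of $\gamma_j$ lies within distance
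$$\alpha_j+h_i-\alpha_i\le t/2$$
of $o_i$, and we say that $i$ *captures* $j$.

In each of the six pairs one index captures the other, so some $i$ captures at least two others. Together with the two endpoints of $\gamma_i$, this gives four of the points $z_1,\dots,z_8$, with distinct indices, within distance $t/2$ of $o_i$.

Subdivide an edge if necessary to make $o_i$ a vertex, and take a shortest-path tree rooted at $o_i$. The tree path between any two of the four points is short. Split the four points into two pairs so that the total number of edges on the two tree paths is minimal. These paths share no edge, since otherwise pairing the points on either side of that edge would reduce the total. Edge-disjoint paths in a tree have at most one common vertex. Undoing the subdivision completes the proof. ∎

Let $Q$ be the event that there are short paths from $U$ to $V$ and from $U'$ to $V'$ with at most one common vertex. Apply Lemma 3.5 to eight independent samples from $\mu$. There are $3\binom84=210$ ways to choose two disjoint pairs of indices, so
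$$\mathbb EF^4\le210\,\mathbb P(Q).\tag{3.1}$$

To bound $\mathbb P(Q)$ we use the following inequality. On a finite product probability space, a set of coordinates *certifies* an event at $\omega$ if the event contains every configuration agreeing with $\omega$ on that set.

**Lemma 3.6 (van den Berg–Kesten [4], Reimer [24]).** *The probability that events $A_1$ and $A_2$ are certified by disjoint sets of coordinates is at most $\mathbb P(A_1)\mathbb P(A_2)$.*

For independent edges, encode an absent edge by infinite length, so that only lengths are random. Proposition 3.2 has then been proved. Given the four sampled vertices, the two paths in $Q$ certify $\{D\le t\}$ and $\{D'\le t\}$ disjointly. Hence $\mathbb P(Q)\le p^2$ and $\mathbb EF^4\le210\,p^2$. **This completes the proof of Theorem 1 for independent edges.**

Under preferential attachment, edges at a common vertex are dependent. The next two sections deal with this.

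## 4. Proof of the two estimates – fixed outdegree

We use the standard construction of preferential attachment by copying. Let $\pi_1,\dots,\pi_n$ be independent *pointers*. The pointer $\pi_i$ selects either a vertex $v\in W_i$, with weight $a_v$, or an earlier edge $j<i$, with weight one. Put $Y_i=v$ in the first case and $Y_i=Y_j$ in the second. Then $(Y_i)$ has the required law.

The pointers between edges form a forest, whose trees we call *families*. All edges in a family have the same target.

Condition on $(Y_i)$, which does not affect the independence of the pointers. The $k$th new edge with target $v$ starts a family with probability $a_v/(a_v+k-1)$. Otherwise it points to a uniformly chosen earlier new edge with target $v$. The families at $v$ therefore form a Chinese restaurant partition with parameter $a_v$, which is exchangeable [23, Section 3.1]. Computing with the first few edges gives two facts, conditionally on $(Y_i)$ and the lengths.

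- **(F1)** Any given set of at most four edges with target $v$ lies in distinct families with probability at least $\kappa:=a^3/((a+1)(a+2)(a+3))$.
- **(F2)** Any given set of at most two edges, not containing edge $1$, avoids the family of edge $1$ with probability at least $a/(a+2)$.

*Proof of Proposition 3.3 for fixed outdegree.* Condition on $U,V,U',V'$. The coordinates are the pointers and the lengths. An initial edge is certified by its length. A new edge is certified by its length and the chain of pointers leading from it to its target. This chain stays within its family.

On $Q$, choose the two paths as a function of the network. If an edge of the first path and an edge of the second are in the same family, their target lies on both paths. It is therefore the unique common vertex. At most four edges of the two paths have this target.

By (F1), with conditional probability at least $\kappa$, the events $\{D\le t\}$ and $\{D'\le t\}$ are certified disjointly. Lemma 3.6 and averaging over the sampled vertices give $\kappa\,\mathbb P(Q)\le p^2$. Now apply (3.1). ∎

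*Proof of Proposition 3.2 for fixed outdegree.* Consider the step revealing $Y_1=\pi_1$. Let $\mathcal G^\circ$ be the network with the whole family of edge $1$ removed. It is a subnetwork independent of $\pi_1$, so $\mathbb EF(\mathcal G^\circ)\le p''$.

Let $p'$ correspond to the outcome $Y_1=v$, and write $e_1$ for edge $1$. A short path has at most two edges with target $v$. By (F2), it lies in $\mathcal G^\circ+e_1$ with conditional probability at least $a/(a+2)$. Lemma 3.4 and Jensen's inequality give
$$\frac a{a+2}\,p'\le\mathbb E[F(\mathcal G^\circ+e_1)\mid Y_1=v]\le5\sqrt{\mathbb EF(\mathcal G^\circ)}\le5\sqrt{p''}.\qquad∎$$

## 5. Proof of the two estimates – independent stars

For nonlinear rules the copying construction is not available. We instead treat each star as one coordinate. Two paths through a common vertex may then need the same coordinate, but this causes no difficulty once that star has been revealed. We therefore reveal a small random fraction of the stars and show that this carries little information about $F$.

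### 5.1. The law of one star

Consider a final segment of one list. Let $S^k$ be the set of edges inserted from this segment when the count at its beginning is $k$.

**Lemma 5.1 (Comparison).** *The set $S^{k+1}$ stochastically dominates $S^k$. There is also a coupling with the following property. Given $S^{k+1}$, any $j$ specified edges of $S^{k+1}$ all belong to $S^k$ with probability at least $(k+a)/(k+a+j)$.*

*Proof.* Domination follows from the monotonicity of the $g_e$.

For the second claim, colour the edges of $S^{k+1}$ successively, using an independent Pólya urn with initial red weight $k+a$ and blue weight $1$. By exchangeability, $j$ specified edges are all red with probability
$$\prod_{i=0}^{j-1}\frac{k+a+i}{k+a+1+i}=\frac{k+a}{k+a+j}.$$

Let $Z$ be the current count, which starts at $k+1$. Let $Z'\le Z$ be $k$ plus the number of red edges so far. Given the past, the next potential edge $e$ is inserted and red with probability
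$$g_e(Z)\,\frac{Z'+a}{Z+a}\le g_e(Z'),$$
by (2.1). Since $g_e$ is nondecreasing, we can construct $S^k$ edge by edge so that it contains all red edges. ∎

*Proof of Proposition 3.2 for independent stars.* Suppose the step reveals the status of $e$ in the list of $v$. Let $\mathcal G^+$ and $\mathcal G^-$ be the networks conditioned on its presence and absence, with corresponding probabilities $p^+$ and $p^-$. Domination gives $p^-\le p^+\le\sqrt{p^+}$.

For the converse, couple the remainders of the list as in the second part of Lemma 5.1. Use the same lengths and the same other stars in both networks. A short path contains at most two edges owned by $v$. Therefore, by Lemma 3.4,
$$\frac a{a+2}\,p^+\le\mathbb EF(\mathcal G^-+e)\le5\sqrt{p^-}.\qquad∎$$

Bounds of the next type for two edges are used in [10, 12].

**Lemma 5.2 (Bounded correlations).** *There is $K=K(a)\ge1$ such that every set $J$ of at most four potential edges owned by $v$ satisfies*
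$$\mathbb P(J\subset S_v)\le K\prod_{e\in J}\mathbb P(e\in S_v).$$

*Proof.* Number the list $1,\dots,n$, and let $Z_j$ be the count after step $j$. We may assume $g_i(0)>0$ for all $i\in J$, since otherwise $g_i\equiv0$ by (2.1). Put
$$\Pi_j=\prod_{i\in J}\mathbb P(i\in S_v\mid Z_1,\dots,Z_j),\qquad \varphi(z)=\prod_{y\ge z}\Big(\big(1+\tfrac1{y+a}\big)^4-\tfrac4{y+a}\Big).$$
The infinite product converges, and $\varphi$ is decreasing with $\varphi\ge1$.

Condition on the first $j-1$ steps, and write $z=Z_{j-1}$ and $g=g_j(z)$. For $i\in J$ with $i>j$, let $1+\epsilon_i$ be the ratio of the probabilities of inserting $i$ when the count after step $j$ is $z+1$ and when it is $z$. Lemma 5.1 gives $0\le\epsilon_i\le1/(z+a)$. Consequently
$$\varphi(z+1)\prod_i(1+\epsilon_i)\le\varphi(z)\Big(1+\sum_i\epsilon_i\Big).$$

If $j\notin J$, the conditional expectation of $\Pi_j\varphi(Z_j)$ equals
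$$\Pi_{j-1}\,\frac{(1-g)\varphi(z)+g\,\varphi(z+1)\prod_i(1+\epsilon_i)}{\prod_i(1+g\epsilon_i)}\le\Pi_{j-1}\,\varphi(z)\,\frac{1+g\sum_i\epsilon_i}{\prod_i(1+g\epsilon_i)}\le\Pi_{j-1}\varphi(z).$$
If $j\in J$, it equals
$$\Pi_{j-1}\,\varphi(z+1)\prod_i\frac{1+\epsilon_i}{1+g\epsilon_i}\le(1+1/a)^3\,\Pi_{j-1}\varphi(z).$$
Thus $\mathbb P(J\subset S_v)=\mathbb E\Pi_n\le(1+1/a)^{12}\varphi(0)\,\Pi_0$. ∎

### 5.2. The influence of single stars

Write $p_v=\mathbb E[F\mid S_v]$.

**Lemma 5.3.** *For every vertex $v$ we have $\mathbb Ep_v^4\le Cp^2$. Hence $\mathbb Ep_v^2\le Cp^{4/3}$.*

*Proof.* Let $\mathcal G_v$ be the network with the edges of $S_v$ removed, which is independent of $S_v$. A short path that is not in $\mathcal G_v$ passes through $v$, so it has an endpoint in $B_{\mathcal G}(v)$. Therefore
$$p_v\le p+2\,\mathbb P(U\in B_{\mathcal G}(v)\mid S_v).\tag{5.1}$$

Let $X$ be the set of potential edges $e=\{v,w\}$ owned by $v$ whose length $\ell_e$ satisfies $\ell_e+d_{\mathcal G_v}(w,U)\le t/2$. The set $X$ is independent of $S_v$. Moreover, $U\in B_{\mathcal G}(v)$ if and only if $U\in B_{\mathcal G_v}(v)$ or $S_v\cap X\ne\emptyset$. By Lemma 3.4 and Jensen's inequality, each of
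$$\mathbb P(U\in B_{\mathcal G_v}(v)),\qquad\mathbb P(S_v\cap X\ne\emptyset),\qquad\mathbb P(e\in X)$$
is at most $\sqrt p$.

Put $q=\sum_{e\in X}\mathbb P(e\in S_v)$, which is a function of $X$. The second moment method and Lemma 5.2 give
$$\mathbb P(S_v\cap X\ne\emptyset\mid X)\ge\frac q{1+Kq}\ge\frac{q\wedge1}{1+K}.$$
So $\mathbb E[q\wedge1]\le(1+K)\sqrt p$. Set $w_e=\mathbb P(e\in X,\,q\le1)$. Then
$$w_e\le\sqrt p,\qquad\sum_e\mathbb P(e\in S_v)\,w_e=\mathbb E[q;q\le1]\le C\sqrt p,\qquad\mathbb P(q>1)\le C\sqrt p,$$
and (5.1) yields $p_v\le C\sqrt p+2\sum_{e\in S_v}w_e$.

Expand the fourth power of the last sum, grouping terms according to which of the four edges coincide. By Lemma 5.2,
$$\mathbb E\Big(\sum_{e\in S_v}w_e\Big)^4\le K\sum_{\mathcal P}\ \prod_{I\in\mathcal P}\ \sum_e\mathbb P(e\in S_v)\,w_e^{\#I}\le Cp^2,$$
where $\mathcal P$ ranges over the partitions of $\{1,2,3,4\}$. This proves the first claim. The second follows from Hölder's inequality, $\mathbb Ep_v^2\le(\mathbb Ep_v)^{2/3}(\mathbb Ep_v^4)^{1/3}$. ∎

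The next lemma bounds the total influence of all stars, uniformly in their number. The last step of its proof is the usual argument for level-one inequalities, see [22].

**Lemma 5.4.** *We have $\sum_v\operatorname{Var}p_v\le Cp^{25/24}$.*

*Proof.* The variables $p_v-p$ are the projections of $F-p$ onto mutually orthogonal subspaces. Hence
$$\sum_v\operatorname{Var}p_v\le\operatorname{Var}F\le p.\tag{5.2}$$
We may therefore assume $0<p\le1/3$, so that $x:=p^{1/4}\ge2p$.

Separately for each $v$, reveal $S_v$ one potential edge at a time. Stop when the conditional expectation of $F$ first exceeds $x$, or when the list ends. Let $y_v$ be the value at this time, and let $E_v=\{y_v>x\}$. The $y_v$ are independent with mean $p$. By Proposition 3.2,
$$y_v\le y:=C_1p^{1/8}.$$
Outside $E_v$ we have $y_v=p_v$. Hence
$$\operatorname{Var}p_v=\operatorname{Var}y_v+\mathbb E(p_v-y_v)^2\le\operatorname{Var}y_v+\mathbb E[p_v^2;E_v].\tag{5.3}$$

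We first sum the second terms. By Chebyshev's inequality and (5.2), $\sum_v\mathbb P(E_v)\le4p/x^2=4\sqrt p$. Let $M=\sum_v\mathbf 1_{E_v}$. Since $M\le1+M(M-1)$ and $F\le1$,
$$\sum_v\mathbb E[y_v;E_v]=\mathbb E[FM]\le p+\Big(\sum_v\mathbb P(E_v)\Big)^2\le17p.$$
Apply Lemma 5.3 to the network conditioned on the revealed part of $S_v$. This gives
$$\sum_v\mathbb E[p_v^2;E_v]\le C\sum_v\mathbb E[y_v^{4/3};E_v]\le Cy^{1/3}p\le Cp^{25/24}.$$

For the first terms in (5.3), put $Y=\sum_v(y_v-p)$. Then $\mathbb EY^2\le p$. By independence, $\mathbb EY^4\le3p^2+y^2p\le Cp^{5/4}$. Each $y_v$ is a conditional expectation of $F$, so
$$\sum_v\operatorname{Var}y_v=\mathbb E[FY]\le(\mathbb EF^{4/3})^{3/4}(\mathbb EY^4)^{1/4}\le Cp^{3/4+5/16}\le Cp^{25/24}.\qquad∎$$

### 5.3. Proof of Proposition 3.3

Assume $p>0$ and put $s=\sqrt p$. Let $T$ contain each vertex independently with probability $s$, independently of everything else. Define
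$$p_T=\mathbb E\big[F\mid T,(S_v)_{v\in T}\big].$$
Let $Q_T$ be the event that $Q$ occurs with two paths whose common vertex, if there is one, lies in $T$. Then $\mathbb P(Q_T)\ge s\,\mathbb P(Q)$.

Condition on $T$, on $(S_v)_{v\in T}$ and on $U,V,U',V'$. The remaining stars and all the lengths are independent coordinates. A path is certified by the lengths of its edges and the unrevealed stars of its vertices. On $Q_T$ the two certificates are disjoint. Lemma 3.6 and averaging give
$$s\,\mathbb P(Q)\le\mathbb P(Q_T)\le\mathbb Ep_T^2.$$

Take the orthogonal Hoeffding decomposition [22, Section 8.3]
$$\mathbb E[F\mid S_1,\dots,S_N]=\sum_{I\subset[N]}F_I.$$
Here $F_\emptyset=p$, $F_{\{v\}}=p_v-p$ and $p_T=\sum_{I\subset T}F_I$. Since $\sum_I\mathbb EF_I^2\le\mathbb EF^2\le p$,
$$\mathbb Ep_T^2=\sum_Is^{\#I}\,\mathbb EF_I^2\le p^2+s\sum_v\operatorname{Var}p_v+s^2p.$$
By Lemma 5.4, $\mathbb P(Q)\le2p^{3/2}+Cp^{25/24}$. Now (3.1) gives Proposition 3.3. This completes the proofs of Proposition 3.1 and Theorem 1. ∎

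## 6. Proofs of Theorems 2 and 3

### 6.1. Proof of Theorem 2

Both conditioning events have probability bounded away from zero for large $N$. So statement 2 implies statement 1 by the triangle inequality.

For the converse, put $\lambda=\theta/2$ and $R=R_\lambda$. Let $\Gamma$ be the event $\{\mathbb P(D<\infty\mid\mathcal G_N)\ge\theta\}$, and take $N$ so large that $\mathbb P(\Gamma)>1/2$. On $\Gamma$ we have $R<\infty$ and
$$\mathbb P(D'\le R\mid\mathcal G_N)\ge\lambda,\qquad\mathbb P(R\le D'<\infty\mid\mathcal G_N)\ge\lambda.$$
Since $D$ and $D'$ are conditionally independent, for every $s>0$,
$$\Delta(s):=\mathbb P(D<\infty,\,|D-R|>s)\le\mathbb P(\Gamma^c)+\lambda^{-1}\mathbb P(D,D'<\infty,\,|D-D'|>s).\tag{6.1}$$

Let $H(t)=\mathbb P(R\le t)$, and note that $\mathbb P(D\le t)\ge\lambda H(t)$. With $c'=c(a,\lambda)\lambda$, Proposition 3.1 gives
$$c'H(t)(1-H(t))\le\mathbb P(D\le t<R)\le H(t+s)-H(t)+\Delta(s).\tag{6.2}$$

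Fix $\varepsilon\in(0,1/2)$ and an integer $k>4/(c'\varepsilon)$. Suppose that $\Delta(s)\le c'\varepsilon/4$. By (6.2),
$$H(t+s)-H(t)\ge c'\varepsilon/4\qquad\text{whenever }\varepsilon\le H(t)\le1-\varepsilon.$$
Let $t_*=\min\{t\ge0:H(t)\ge\varepsilon\}$. Since $k$ such increments would total more than one, $H(t_*+ks)>1-\varepsilon$. So $[t_*,t_*+ks]$ contains $R$ with probability at least $1-2\varepsilon$, and it contains every median of $R$. Taking $t_N$ to be a median of $R$, we obtain
$$\mathbb P\big(D<\infty,\,|D-t_N|>(k+1)s\big)\le3\varepsilon.\tag{6.3}$$

The integer $k$ depends only on $a$, $\theta$ and $\varepsilon$. Under statement 1, (6.1) allows us to take $s=L\sigma_N$ for some constant $L$ and all large $N$. Then (6.3) gives tightness. If $(D-D')/\sigma_N\to0$ in conditional probability, every $L>0$ is allowed, and (6.3) gives convergence to zero. ∎

### 6.2. Proof of Theorem 3

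Appendix A shows that the graphs in (a) and (b) have $O(N)$ edges in expectation and a giant without bottleneck. So all three cases have these properties. We verify statement 1 of Theorem 2 with $\sigma_N=1$ and $\mu$ uniform on $[N]$.

Fix a small $\varepsilon>0$, and take $\beta\le\varepsilon$ as in (2.4). Let $\Sigma_0$ be the set of endpoints of edges longer than $L$. By Markov's inequality we can choose $L>0$ so that $\#\Sigma_0\le\beta N/2$ with probability at least $1-\varepsilon$. Work on the event that this holds, that $\#\mathcal C_N\ge2\varepsilon N$, and that no partition as in (2.4) exists. This event has probability at least $1-2\varepsilon-o(1)$.

For $u\in\mathcal C_N$, let $r_u$ be the least radius for which the ball around $u$ has at least $2\varepsilon N$ vertices. Put $J=\lceil2/\beta\rceil$. One of the shells
$$\{v: r_u+jL<d(u,v)\le r_u+(j+1)L\},\qquad0\le j<J,$$
has at most $\beta N/2$ vertices. Let $\Sigma$ be its union with $\Sigma_0\cap\mathcal C_N$. Let $A$ and $B$ be the remaining vertices of $\mathcal C_N$ inside and outside the shell.

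No edge joins $A$ and $B$, and $\#A\ge\varepsilon N$. Hence $\#B<\varepsilon N$. It follows that all but $4\varepsilon N$ vertices $v\in\mathcal C_N$ satisfy
$$r_u\le d(u,v)\le r_u+JL.$$

Apply this with $u=U$ to compare $d(U,V)$ with $d(U,V')$, and with $u=V'$ to compare $d(U,V')$ with $d(U',V')$. This gives
$$\mathbb P\big(U,V,U',V'\in\mathcal C_N,\ |D-D'|>2JL\big)\le18\varepsilon+o(1).$$
All other components have size $o(N)$, so $\mathbb P(D<\infty,\,U\notin\mathcal C_N)\to0$. Statement 1 follows.

Theorem 2 now gives tightness of $D-t_N$ conditionally on $D<\infty$. Since $\mathcal C_N$ contains a fixed positive fraction of the vertices with high probability, tightness also holds for two uniform vertices of $\mathcal C_N$. ∎

## Appendix A. Absence of bottlenecks in preferential attachment networks

The arguments here are of a standard type. The counting of cuts in Lemma A.2 follows Łuczak and McDiarmid [21] and [5], and the sprinkling is that of [12]. For related expansion results in affine models see [7, 8].

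**Lemma A.1.** *In cases (a) and (b) of Theorem 3 there is $r>1$ with $\mathbb E\sum_v\deg(v)^r=O(N)$. Consequently, for every $\eta>0$ there is $\beta>0$ such that, with probability at least $1-\eta$, every set of at most $\beta N$ vertices has degree sum at most $\eta N$.*

*Proof.* Let $Z_v$ be the current indegree of $v$. The arrival of vertex $w+1$ consists of $m$ rounds, where we put $m=1$ in case (a). There is $\gamma\in(0,1)$ such that, for all large $b$ and $w$, each round increases $Z_v$ by one with conditional probability at most $\gamma(Z_v+b)/(mw)$. Indeed, any $\gamma$ larger than $f(1)-f(0)$ works in case (a), and any $\gamma$ larger than $m/(2m+\delta)$ works in case (b).

Choose $r\in(1,2]$ and a large $b\ge1$ with $\rho:=r\gamma(1+1/b)^{r-1}<1$. Let $s_w=\mathbb E\sum_{v\le w}(Z_v+b)^r$, evaluated at time $w$. Since $(z+1)^r-z^r\le r(z+1)^{r-1}$, for large $w$ we have
$$s_{w+1}\le\Big(1+\frac\rho{mw}\Big)^m(s_w+b^r).$$
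Hence $s_N=O(N)$.

In case (b) the outdegrees are bounded. In case (a) the outdegree of $w+1$ is a sum of independent indicators with mean at most $s_w/w$, so its second moment is bounded. This proves the moment bound. The last assertion follows from the inequalities of Hölder and Markov. ∎

**Lemma A.2.** *In case (a) there is a giant without bottleneck.*

*Proof.* We use two results of [12], valid for positive concave rules with $f(0)\le1$ and $f(1)-f(0)<1$. First, the proportions of vertices in the largest and second largest components converge in probability to a constant $\zeta(f)$ and to zero, respectively [12, Theorem 1.8]. Second, $\zeta(f-\eta)\to\zeta(f)$ as $\eta\downarrow0$, by the continuity lemma closing [12, Section 3].

Given $\varepsilon>0$, choose $\eta\in(0,f(0))$ with $\zeta(f-\eta)>\max\{0,\zeta(f)-\varepsilon/4\}$. Let $\bar{\mathcal G}_N$ have attachment rule $f-\eta$ and largest component $\bar{\mathcal C}_N$. Let $\mathcal H_N$ be an independent Erdős–Rényi graph with edge probability $\eta/N$. Since
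$$\frac{f(k)-\eta}w+\frac\eta N\le\frac{f(k')}w\qquad\text{for }k\le k',\ w\le N,$$
we can couple the graphs so that $\mathcal G_N\supset\bar{\mathcal G}_N\cup\mathcal H_N$. With high probability, $\bar{\mathcal C}_N\subset\mathcal C_N$ and $\#(\mathcal C_N\setminus\bar{\mathcal C}_N)\le\varepsilon N/2$.

A partition as in (2.4) then restricts to a partition $A\cup B\cup\Sigma$ of $\bar{\mathcal C}_N$ with $\#A,\#B\ge\varepsilon N/2$. Neither $\bar{\mathcal G}_N$ nor $\mathcal H_N$ has an edge between $A$ and $B$.

Condition on $\bar{\mathcal G}_N$, and let $\deg(\Sigma)$ be the degree sum of $\Sigma$ in this graph. Removing $\Sigma$ splits $\bar{\mathcal C}_N$ into at most $1+\deg(\Sigma)$ components. So, given $\Sigma$, there are at most $2^{1+\deg(\Sigma)}$ choices of $(A,B)$. Take $\beta$ small and $N$ large. By Lemma A.1, with probability at least $1-\varepsilon/2$ there are then at most $\exp(\eta\varepsilon^2N/8)$ candidates $(A,B,\Sigma)$ in total.

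For each candidate, $\mathcal H_N$ has no edge between $A$ and $B$ with probability at most $\exp(-\eta\varepsilon^2N/4)$. A union bound finishes the proof. ∎

**Lemma A.3.** *In case (b) there is a giant without bottleneck.*

*Proof.* It suffices to exclude partitions of the whole set $[N]$ that satisfy (2.4). The case $\Sigma=\emptyset$ then shows that $\#\mathcal C_N/N\to1$ in probability. Moreover, a partition of $\mathcal C_N$ extends to one of $[N]$ by adding the other components to $A$.

Let $x_w(A)$ be the share of $A\cap[w]$ in the total weight $\sum_{v\le w}(\deg(v)+\delta)$ at time $w$. This total is $(2m+\delta)w+O(1)$. For $A\subset[w]$, given all earlier edges, each edge of vertex $w+1$ ends in $A\cup\{w+1\}$ with probability at most $x_w(A)+O(1/w)$.

Fix $\varepsilon\in(0,1)$, a small $\eta>0$, and a deterministic set $\Sigma$ with $\#\Sigma\le\beta N$, where $\beta\le\varepsilon/4$. Call a partition $(A,B)$ of $[w]\setminus\Sigma$ *surviving* at time $w$ if

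- no edge of $\mathcal G_w$ joins $A$ and $B$;
- $x_{w'}(\Sigma)\le\eta$ for all $\eta N\le w'\le w$;
- $A\cap[w']$ and $B\cap[w']$ each have at least $\varepsilon N/2$ elements for all $(1-\varepsilon/2)N\le w'\le w$.

A surviving partition at time $w+1$ extends a surviving partition at time $w$. Each partition has at most two extensions, and only one if $w+1\in\Sigma$.

Suppose $w\ge\eta N$ and $w+1\notin\Sigma$. Since $m\ge2$, for large $N$ the conditional expected number of surviving extensions is at most
$$(x_w(A)+2\eta)^2+(x_w(B)+2\eta)^2\le1+12\eta-2x_w(A)x_w(B).$$
Every vertex has weight at least $m+\delta>0$. So for $w\ge(1-\varepsilon/2)N$ we have $x_w(A),x_w(B)\ge c_0\varepsilon$, with $c_0=c_0(m,\delta)>0$. At least $\varepsilon N/4-1$ of these times $w<N$ satisfy $w+1\notin\Sigma$.

The expected number of surviving partitions at time $N$ is therefore at most
$$O(1)\,2^{\eta N}\exp\big(12\eta N-c_0^2\varepsilon^3N/2\big)\le\exp\big(-c_0^2\varepsilon^3N/4\big),$$
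provided $\eta$ is small enough and $N$ is large.

For small $\beta$ there are at most $\exp(c_0^2\varepsilon^3N/8)$ choices of $\Sigma$. So with high probability none of them has a surviving partition at time $N$. Decrease $\beta$ further if necessary. By Lemma A.1, with probability at least $1-\varepsilon/2$ the second survival condition holds for all these sets $\Sigma$ simultaneously. On this event every partition of $[N]$ satisfying (2.4) would be surviving. This proves the lemma. ∎
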